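# Integral PBW bases that compute the ıcanonical basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct PBW bases for the integral form of every modified ıquantum group of finite type, for all admissible unit parameters and over any domain containing $\mathbb Z[q^{\pm1}]$. For the parameters of Bao and Wang, these bases can be chosen so that the transition matrix to the ıcanonical basis is unitriangular with off-diagonal entries in $q^{-1}\mathbb Z[q^{-1}]$. A special case is an explicit PBW construction of Lusztig's canonical basis of $\dot U$.

## 1. Introduction

### Previous results

Lu, Yang and Zhang [LYZ, Theorem B] constructed PBW bases for the integral form of a modified ıquantum group $\dot U^\imath$ of finite type. They work over $\mathbb Z[q^{\pm1/2}]$, with balanced parameters of the special form $q^{a_i}\varsigma_{\diamond,i}$. These are not the parameters for which Bao and Wang [BW] construct the ıcanonical basis. The authors of [LYZ] note that no PBW approach to the canonical basis is known even for $\dot U$, and that therefore "one may not expect" one for $\dot U^\imath$.

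The other closest results I know are the following.

- Wang [Wa] constructed orthogonal PBW bases of $\dot U$ that are unitriangular to the canonical basis. They do not lie in the integral form, and the transition coefficients are rational functions. The standard bases of Brundan, Wang and Webster [BWW] in quasi-split type are of the same nature.
- Wang and Zhang [WZ25] constructed integral relative braid symmetries in quasi-split type.
- Song and Zhang [SZ] constructed PBW bases for integral forms of De Concini–Kac type, which are different lattices.

### New results

- **Theorem A** gives integral PBW bases for every Satake diagram of finite type, every domain $\mathcal A\supseteq\mathbb Z[q^{\pm1}]$, and every admissible parameter in $\mathcal A^\times$, balanced or not.
- **Theorem B**, the main result, shows that suitable bases of this kind determine the ıcanonical basis of $\dot U^\imath$, just as Lusztig's PBW bases determine the canonical basis of $U^-$.
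- **Theorem C** is the resulting closed formula for $\dot U$.

Theorems A and B are stated in §2.4. Theorem C needs only the notation of [Lu].

**Theorem C.** *Let $w_0=s_{i_1}\cdots s_{i_N}$ be reduced, with associated roots $\beta_1,\dots,\beta_N$. Put $F_{\beta_k}=T''_{i_1,-1}\cdots T''_{i_{k-1},-1}(F_{i_k})$ and $E_{\beta_k}=\omega(F_{\beta_k})$. For $a,b\in\mathbb N^N$ and $\lambda\in X$, put*
$$m_k=\Big\langle\beta_k^\vee,\ \lambda+\sum_{s>k}(a_s-b_s)\beta_s\Big\rangle,\qquad 
G_k=\begin{cases}E_{\beta_k}^{(a_k)}F_{\beta_k}^{(b_k)}&\text{if } m_k\le b_k-a_k,\\ F_{\beta_k}^{(b_k)}E_{\beta_k}^{(a_k)}&\text{otherwise.}\end{cases}$$
*The products $G_1\cdots G_N1_\lambda$ form a $\mathbb Z[q^{\pm1}]$-basis of the integral form of $\dot U$. The transition matrix to the canonical basis is unitriangular, with off-diagonal entries in $q^{-1}\mathbb Z[q^{-1}]$.*

As in [LYZ], the additional "nonstandard" parameters $\kappa_i$ are zero throughout. Our bases are ordered products of rank one factors. In quasi-split type these factors can be taken to be rescaled rank one ıcanonical basis elements. When there are black nodes, they are produced by a finite elimination in rank one, and I do not give closed formulas for them.

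The main tool is the Letzter map of Kolb and Yakimov [KY21]. Proposition 3.1 is closely related to their homogeneity theorem and their formula for the tensor quasi $K$-matrix [KY26], and like these it rests on the coideal property. In quasi-split type, a compatibility between Lusztig's symmetries and the relative symmetries, similar to Theorem A(1), appears in the ıHopf algebra work [CLPRW].

## 2. Setting and statements

### 2.1 Notation

Fix a Satake diagram $(I=I_\circ\sqcup I_\bullet,\tau)$ of finite type and a root datum $(Y,X)$ to which $\tau$ extends. Put
$$\theta=-w_\bullet\tau,\quad Y^\imath=Y^\theta,\quad X_\imath=X/(1-\theta)X,\quad Q=\mathbb ZI,\quad Q^+=\mathbb NI,\quad \check Q=(1-\theta)Q.$$
Let $d:Q\to\mathbb Z$ be the sum of the coefficients at white nodes.

The map $\theta$ fixes the black roots, and $-\theta\alpha_i\in\alpha_{\tau i}+\mathbb NI_\bullet$ for white $i$. Consequently:

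- $d\theta=-d$, and $\gamma\in Q^+$ is $\theta$-fixed if and only if $d(\gamma)=0$.
- The elements $\alpha_i-\theta\alpha_i$, one for each white $\tau$-orbit, form a basis of $\check Q$.
- $\check Q$ is orthogonal to the black roots, and $d$ is even on $\check Q$.

Let $\mathcal A\supseteq\mathbb Z[q^{\pm1}]$ be a domain with fraction field $\Bbbk$. Let $U$ be the quantum group over $\Bbbk$, with the conventions of [Lu] and counit $\epsilon$. Its Cartan generators are written $q^h$, for $h\in Y$. For $\nu\in Q$, the element $K_\nu$ acts on the weight $\lambda$ by $q^{(\lambda,\nu)}$. We write $|x|=\nu$ if $x\in U^\pm_\nu$, the subspace of weight $\pm\nu$.

Let $H$ be the span of the $q^h$ with $h\in Y^\imath$, and let $U_\bullet$ be the quantum group of the black nodes. Put
$$L=U_\bullet U^0,\qquad L^\imath=U_\bullet H,\qquad P=U^-L,\qquad P^\imath=U^-L^\imath .$$
An element of $P$ of weight $-\nu$ has *degree* $d(\nu)$.

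A parameter $\varsigma\in(\mathcal A^\times)^{I_\circ}$ is *admissible* if $\varsigma_i=\varsigma_{\tau i}$ whenever $(\alpha_i,\theta\alpha_i)=0$. Fix an admissible $\varsigma$, and let $\vartheta=T''_{w_\bullet,1}\,\omega\,\tau$. The ıquantum group $U^\imath$ is generated by $L^\imath$ and
$$B_i=F_i+\varsigma_i\vartheta(F_i)K_i^{-1}\qquad(i\in I_\circ).$$
It satisfies $\Delta U^\imath\subset U^\imath\otimes U$. It is graded by $Q/\check Q$, and we call elements homogeneous for this grading *ı-homogeneous*.

Extend $\varsigma$ to a function $Q\to\mathcal A^\times$ by
$$\varsigma(\alpha_i)=\varsigma_i\ \ (i\in I_\circ),\qquad \varsigma(\alpha_j)=-1\ \ (j\in I_\bullet),\qquad \varsigma(\nu+\nu')=\varsigma(\nu)\varsigma(\nu')q^{(\nu,\theta\nu')}.$$
For $u$ of weight $-\nu$ put $\Theta(u)=\varsigma(\nu)\vartheta(u)K_{-\nu}$. This is an algebra automorphism of $U$ which acts on weights by $\theta$, and $B_i=F_i+\Theta(F_i)$. It fixes $L^\imath$ pointwise, because $\vartheta(F_j)=-F_jK_j$ and $\vartheta(E_j)=-K_j^{-1}E_j$ for black $j$.

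The modified algebra is $\dot U^\imath=\bigoplus_{\zeta\in X_\imath}U^\imath1_\zeta$, where
$$U^\imath1_\zeta=U^\imath\Big/\sum_{h\in Y^\imath}U^\imath(q^h-q^{\langle h,\zeta\rangle}).$$
Call $u\in U^\imath$ *$\zeta$-integral* if $u1_\lambda\in{}_{\mathcal A}\dot U$ for every $\lambda\in X$ in the class $\zeta$. The elements $u1_\zeta$ with $u$ $\zeta$-integral span the integral form ${}_{\mathcal A}\dot U^\imath$ [BW, Definition 3.19, Lemma 3.20].

For $\lambda\in\zeta$ we have $L^\imath1_\zeta\cong L1_\lambda$. Lusztig's canonical basis of $L1_\lambda$ depends only on the numbers $\langle h_j,\lambda\rangle$ with $j\in I_\bullet$, hence only on $\zeta$. We obtain a basis $\dot{\mathbf B}_\bullet$ of $\dot L^\imath=\bigoplus_\zeta L^\imath1_\zeta$.

### 2.2 Layers and standard facts

Fix a reduced expression $\mathbf r_{i_1}\cdots\mathbf r_{i_\ell}$ of the longest element of the relative Weyl group $W^\circ$. Put
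$$w_k=\mathbf r_{i_1}\cdots\mathbf r_{i_{k-1}},\qquad J_k=I_\bullet\cup\{i_k,\tau i_k\}.$$
Elements of $W^\circ$ commute with $\tau$ and $w_\bullet$, and they permute the black simple roots.

Concatenating reduced words for $\mathbf r_{i_1},\dots,\mathbf r_{i_\ell},w_\bullet$ gives a reduced word for $w_0$. It orders the positive roots as layer $1$, …, layer $\ell$, followed by the black roots. Here *layer $k$* is the image under $w_k$ of the non-black positive roots of $J_k$.

We form PBW monomials in $U^-$ in this order, with divided powers, using $S_w=T''_{w,-1}$. The monomials without black roots are written $F^{\mathbf a}$, and we put $|\mathbf a|=|F^{\mathbf a}|$. Let $R$ be their $\Bbbk$-span and $R_{\mathcal A}$ their $\mathcal A$-span. The spaces $R_k$, $R_{\le k}$, $R_{\ge k}$, $R_{>k}$ are spanned by the monomials supported in the indicated layers. Multiplication gives $P^\imath=R\otimes L^\imath$.

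Write $\mathbf a'\prec\mathbf a$ if $F^{\mathbf a'}$ has smaller degree than $F^{\mathbf a}$, or if the degrees agree and $\mathbf a'$ is lexicographically larger. This total order is compatible with addition, and each element has finitely many predecessors.

We use the following known facts.

**(F1)** [Lu, 3.1.5, 3.1.6]. Write $r(x)=\sum x_{(1)}\otimes x_{(2)}$ for Lusztig's twisted coproduct, with homogeneous factors. For $x\in U^-$ and $e\in U^+$,
$$\Delta x=\sum x_{(2)}\otimes x_{(1)}K_{-|x_{(2)}|},\qquad \Delta e=\sum e_{(1)}K_{|e_{(2)}|}\otimes e_{(2)},$$
$$[E_i,x]=\frac{K_i\,{}_ir(x)-r_i(x)K_i^{-1}}{q_i-q_i^{-1}}.$$
Iterating the last formula gives
$$U^+_\beta\,x\subset\sum x_{(2)}\,K_{|x_{(1)}|-|x_{(3)}|}\,U^+_{\beta-|x_{(1)}|-|x_{(3)}|}.\tag{2.1}$$

**(F2)** [Lu, Chapters 37–41]. The braid operators preserve ${}_{\mathcal A}\dot U$. If $w\alpha_j>0$, then $S_wF_j\in U^-$ and $S_wE_j\in U^+$. If $w\alpha_j=\alpha_{j'}$, these elements are $F_{j'}$ and $E_{j'}$. Let $c$ be the character of $Q$ with $c(\alpha_i)=-q_i$. For $u$ of weight $\gamma$,
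$$\omega S_w\omega(u)=T'_{w,-1}(u)=c(\gamma-w\gamma)S_w(u).\tag{2.2}$$
The second equality is checked on generators when $w$ is a simple reflection.

**(F3)** [Lu, Chapters 38–41], [Lu96], [Sa], [Ki, §4].

- The PBW monomials form an $\mathcal A$-basis of $U^-_{\mathcal A}$, orthogonal for Lusztig's form.
- Those supported on an initial segment of roots span a subalgebra, and likewise for a final segment.
- The bar involution changes a PBW monomial by a combination of lexicographically larger ones.
- The PBW basis and the canonical basis $\mathbf B$ span the same $\mathbb Z[q^{-1}]$-lattice, and agree modulo $q^{-1}$.

Let $U'$ and $U''$ be the subalgebras attached to an initial segment and its complement, with augmentation ideals $U'_+$ and $U''_+$. By (F3), $U'$ is the orthogonal complement of the left ideal $U'U''_+$. Likewise $U''$ is the orthogonal complement of the right ideal $U'_+U''$. Since $r$ is adjoint to multiplication,
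$$r(R_{\le k})\subset U^-\otimes R_{\le k},\qquad r(R_{\ge k}U^-_\bullet)\subset R_{\ge k}U_\bullet^-\otimes U^-,\qquad R=\bigcap_{j\in I_\bullet}\ker r_j.\tag{2.3}$$

**(F4)** [Le], [Ko, Proposition 6.2]. Put $B_j=F_j$ for black $j$. If some words in the $F_i$ form a basis of $U^-$, then the same words in the $B_i$ form a basis of $U^\imath$ as a left $U_\bullet^+H$-module. The straightening identities are polynomial in $\varsigma$, so this holds over any field $\Bbbk\supseteq\mathbb Q(q)$.

### 2.3 The Letzter map

Decompose $U=\bigoplus U^-_\alpha q^hU^+_\beta$. Define three weight-preserving projections:

- $p$ keeps the summands with $d(\beta)=0$;
- $p^+$ keeps the summands with $d(\alpha)=0$;
- $\pi$ keeps the summands with $q^hK_\beta\in H$.

The kernel of $p$ is a left ideal, and it is stable under right multiplication by $L$. The map $\psi=\pi p:U\to P^\imath$ is an $L^\imath$-bimodule map.

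Let $u$ be a word in elements of $L^\imath$ and $n$ white letters $B_i$. Let $x$ be the same word with $F_i$ in place of $B_i$. The weights of $u$ satisfy $-n\le d\le n$, and its components with $d=-n$ and $d=n$ are $x$ and $\Theta(x)$. Hence $\psi(u)$ equals $x$ plus terms of lower degree.

By (F4), $\psi:U^\imath\to P^\imath$ is therefore bijective, as in [KY21]. Denote its inverse by $\mathcal W$. Induction on $n$ gives:

**(L)** $\mathcal W$ maps the elements of degree at most $n$ onto the span of the words with at most $n$ white letters. If $x$ has degree $n$, the components of $\mathcal W(x)$ with $d=-n$ and $d=n$ are $x$ and $\Theta(x)$.

### 2.4 The theorems

**Definition.** A *$\zeta$-lift* of $\mathbf a$ is an ı-homogeneous element
$$z=F^{\mathbf a}+\sum_{\mathbf a'\prec\mathbf a}c_{\mathbf a'}F^{\mathbf a'}\qquad(c_{\mathbf a'}\in\Bbbk)$$
such that $\mathcal W(z)$ is $\zeta$-integral. When $\mathcal A=\mathbb Z[q^{\pm1}]$, the lift is *small* if all $c_{\mathbf a'}$ vanish at $q=\infty$.

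Let $U^\imath_k$ be the ıquantum group of the rank one subdiagram $J_k$, with the same lattices $Y,X$ and with parameter
$$\varsigma^{(k)}_j=\varsigma(w_k\alpha_j)\,c(\theta w_k\alpha_j-\theta\alpha_j)\qquad(j=i_k,\tau i_k).\tag{2.4}$$
Write $\mathcal W_k$ for its inverse Letzter map. Its PBW exponents are identified with the exponents supported in layer $k$.

**Theorem A.** *Let $\mathcal A\supseteq\mathbb Z[q^{\pm1}]$ be any domain and $\varsigma$ any admissible parameter.*

1. *The parameter (2.4) is admissible. There is an algebra embedding $\mathbf S_k:U_k^\imath\to U^\imath$ with $\mathbf S_k\mathcal W_k=\mathcal WS_{w_k}$. An element $u$ is $w_k^{-1}\zeta$-integral if and only if $\mathbf S_k(u)$ is $\zeta$-integral.*

2. *Lifts exist. For each $k$, each $\zeta$ and each $\mathbf a$ in layer $k$, choose a $w_k^{-1}\zeta$-lift $z$ of $\mathbf a$ for $U_k^\imath$, and put $G_{\mathbf a,\zeta}=\mathbf S_k\mathcal W_k(z)$. Then the products*
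$$\mathsf P_{\mathbf a,b}=G_{\mathbf a_1,\zeta_1}\cdots G_{\mathbf a_\ell,\zeta_\ell}\,b\qquad(b\in\dot{\mathbf B}_\bullet)$$
*form an $\mathcal A$-basis of ${}_{\mathcal A}\dot U^\imath$. Here $\mathbf a=\mathbf a_1+\dots+\mathbf a_\ell$ is the decomposition into layers, $b=1_{\zeta_\ell}b$, and $\zeta_{k-1}=\zeta_k-|\mathbf a_k|$.*

3. *For each root $\beta$ of layer $k$ and each $m$, the lift belonging to $F_\beta^{(m)}$ can be chosen with all correction terms of lower degree. Call the resulting factor $B_\beta^{(m)}$, suppressing the ıweight. Then the ordered products $\prod_\beta B_\beta^{(a_\beta)}\,b$, with each factor taken at the ıweight to its right, also form an $\mathcal A$-basis.*

Part (3) has the shape of [LYZ, Theorem B]. Remark 5.3 identifies $\mathbf S_k$ with the relative braid symmetries when $\varsigma$ is balanced.

A *Bao–Wang parameter* is an admissible parameter with $\varsigma_i\in\pm q^{\mathbb Z}$ and
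$$\varsigma_i\varsigma_{\tau i}=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}q^{-(\alpha_i,\,2\rho_\bullet-\theta\alpha_i)}.$$
For such a parameter, $U^\imath$ has a bar involution that fixes the $B_i$ and agrees with the usual one on $L^\imath$. The algebra ${}_{\mathcal A}\dot U^\imath$ then has a bar-invariant ıcanonical basis [BW].

**Theorem B.** *Let $\mathcal A=\mathbb Z[q^{\pm1}]$. Small lifts exist. Suppose $\varsigma$ is a Bao–Wang parameter, and choose small lifts in Theorem A(2). Then the ıcanonical basis of $\dot U^\imath$ can be labelled $\{C_{\mathbf a,b}\}$ so that*
$$C_{\mathbf a,b}\in\mathsf P_{\mathbf a,b}+\sum_{\mathbf a'\prec\mathbf a}\ \sum_{b'}q^{-1}\mathbb Z[q^{-1}]\,\mathsf P_{\mathbf a',b'}.$$
*Moreover, $C_{\mathbf a,b}$ is the only bar-invariant element of this set.*

## 3. A normal ordering formula

Put $\phi=\epsilon\mathcal W$. By ı-homogeneity, $\phi(U_\gamma^-)=0$ unless $\gamma\in\check Q$. Also $\phi(axa')=\epsilon(a)\phi(x)\epsilon(a')$ for $a,a'\in L^\imath$.

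**Proposition 3.1.** *There is a linear map $\Xi$ on $U^-$, with $\Xi(1)=1$ and $\Xi(U_\nu^-)\subset K_{-\nu}U^+_{-\theta\nu}$, such that*
$$\mathcal W(x)=\sum x_{(1)}\,\phi(x_{(2)})K_{-|x_{(2)}|}\,\Xi(x_{(3)})\qquad(x\in U^-).\tag{3.1}$$

*Proof.* For homogeneous $f\in U^-$ and $e\in U^+$, (F1) gives
$$\Delta(fq^he)=\sum f_{(2)}q^he_{(1)}K_{|e_{(2)}|}\otimes f_{(1)}K_{-|f_{(2)}|}q^he_{(2)}.\tag{3.2}$$
Hence $(\psi\otimes p)\Delta=\Delta\psi$. Indeed, both sides kill $fq^he$ unless $e\in U_\bullet^+$ and $q^h\in H$, and in that case both give (3.2). Since $\Delta U^\imath\subset U^\imath\otimes U$, it follows that
$$(1\otimes p)\Delta\mathcal W(x)=\sum\mathcal W(x_{(2)})\otimes x_{(1)}K_{-|x_{(2)}|}.\tag{3.3}$$

Define $\epsilon^+(fq^he)=\epsilon(f)e$ and $p^0(fq^he)=fq^h\epsilon(e)$. By (3.2), $(\epsilon^+\otimes p^0)\Delta(fq^he)=e\otimes fq^h$. Also $p^0p=p^0$. Apply $\epsilon^+\otimes p^0$ to (3.3) and multiply the two factors in reverse order. The result is
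$$\mathcal W(x)=\sum x_{(1)}K_{-|x_{(2)}|}\,\epsilon^+\mathcal W(x_{(2)}).$$

Set $\Xi(y)=\pi\big(K_{-|y|}\epsilon^+\mathcal W(y)\big)$. Then $\pi\mathcal W(x)=\sum x_{(1)}\Xi(x_{(2)})$. Let $\beta$ be a weight of $\Xi(y)$, where $|y|=\nu$. Then $\beta+\nu\in\check Q$ by ı-homogeneity, and $\beta-\nu$ is $\theta$-fixed by the definition of $\pi$. These two conditions force $\beta=-\theta\nu$.

Finally, $\phi\psi=\epsilon$ on $U^\imath$, so $u=(\phi\psi\otimes1)\Delta u$ for $u\in U^\imath$. By (3.2), the map $(\phi\psi\otimes1)\Delta$ kills $fq^he$ if $\pi$ does. Otherwise it sends $fq^he$ to $\sum f_{(1)}\phi(f_{(2)})K_{-|f_{(2)}|}q^he$. Taking $u=\mathcal W(x)$ and using the formula for $\pi\mathcal W(x)$ gives (3.1). ∎

For $\lambda\in X$ define operators on $U^-$ by
$$D_\lambda x=\sum x_{(1)}\phi(x_{(2)})q^{-(\lambda,|x_{(2)}|)},\qquad D'_\lambda x=\sum q^{-(\lambda,|x_{(1)}|)}\phi(x_{(1)})x_{(2)}.$$
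Each preserves the $Q/\check Q$-grading and equals the identity plus an operator that lowers degree. In particular, each is invertible.

**Lemma 3.2.**

1. *For $x\in U^-$, $\ p\mathcal W(x)=\sum x_{(1)}\phi(x_{(2)})K_{-|x_{(2)}|}$. Thus $p\mathcal W(x)1_\lambda=(D_\lambda x)1_\lambda$.*
2. *$p^+\pi\mathcal W=\Theta$ on $P^\imath$.*
3. *For $x\in U^-$, $\ 1_\lambda\,p^+\mathcal W(x)=1_\lambda\Theta(D'_\lambda x)$.*
4. *$D_\lambda$ preserves each $R_{\ge k}$, and $D'_\lambda$ preserves each $R_{\le k}$.*

*Proof.* (1) Consider a term of (3.1) and put $\nu=|x_{(3)}|$. If $d(\nu)>0$, then $p$ kills the term. If $d(\nu)=0$, then $-\theta\nu=-\nu$, so the term vanishes unless $\nu=0$.

(2) Let $x\in U^-$ have degree $n$. The terms of (3.1) kept by $p^+\pi$ are exactly those whose weight has $d=n$. By (L),
$$\Theta(x)=p^+\pi\mathcal W(x)=\sum_{d(|x_{(1)}|)=0}x_{(1)}\Xi(x_{(2)}).\tag{3.4}$$
Both $\Theta$ and $p^+\pi\mathcal W$ commute with right multiplication by $HU_\bullet^+$. This proves (2).

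(3) For black $j$ we have $\phi([E_j,x])=0$, so $\phi\circ{}_jr=\phi\circ r_j$. The graded dual of the coalgebra $(U^-,r)$ is generated as an algebra by the functionals $\delta_i$ dual to the $F_i$, because Lusztig's form is nondegenerate. The identity just obtained says that each restriction $\phi_\gamma=\phi|_{U_\gamma^-}$ commutes with $\delta_j$ for black $j$. Hence $\phi_\gamma$ commutes with every homogeneous functional supported on $U_\bullet^-$. That is,
$$\sum_{d(|x_{(1)}|)=0}x_{(1)}\phi_\gamma(x_{(2)})=\sum_{d(|x_{(2)}|)=0}\phi_\gamma(x_{(1)})x_{(2)}.$$
Moreover, $K_\gamma$ commutes with $U_\bullet$ for $\gamma\in\check Q$. Applying $p^+$ to (3.1) and using (3.4), we get
$$p^+\mathcal W(x)=\sum\phi(x_{(1)})K_{-|x_{(1)}|}\Theta(x_{(2)}).$$
This gives (3).

(4) Since $\phi_\gamma$ commutes with $\delta_j$, the operator $D_\lambda$ commutes with $r_j$ for black $j$. By (2.3) it preserves both $R$ and $R_{\ge k}U_\bullet^-$, and their intersection is $R_{\ge k}$. The statement about $D'_\lambda$ follows directly from (2.3). ∎

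**Proposition 3.3.** *If $x\in R_{\le k}$ and $y\in R_{>k}$, then $\mathcal W(x)\mathcal W(y)=\mathcal W(xy)$.*

*Proof.* Let $g=d\circ w_{k+1}^{-1}$. This functional is negative on the layers $\le k$, positive on the layers $>k$, and zero on the black roots. It satisfies $g\theta=-g$.

Since $\ker p$ is a left ideal, $\psi(\mathcal W(x)\mathcal W(y))=\psi(\mathcal W(x)\,p\mathcal W(y))$. By (3.1) and Lemma 3.2(1), the product $\mathcal W(x)\,p\mathcal W(y)$ is a combination of terms
$$x_{(1)}K_{-\gamma}\,\Xi(x_{(3)})\,y'K_{-\gamma'},\qquad\gamma,\gamma'\in\check Q\cap Q^+,\quad y'\in U^-,$$
where $y'=y$ when $\gamma'=0$. Put $\nu=|x_{(3)}|$ and $\beta=-\theta\nu$. By (2.1), such a term is a sum of elements of the spaces
$$U^-\,K_{-\gamma-\gamma'-\nu+|y'_{(1)}|-|y'_{(3)}|}\;U^+_{\beta-|y'_{(1)}|-|y'_{(3)}|}.$$

The weight $\beta-\nu$ is $\theta$-fixed. So such a space survives $\pi$ only if $\gamma+\gamma'+2|y'_{(3)}|$ is $\theta$-fixed. This forces $\gamma=\gamma'=0$ and $d(|y_{(3)}|)=0$.

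If the space also survives $p$, then $\beta-|y_{(1)}|\in\mathbb ZI_\bullet$. By (2.3), $g(\nu)=g(\beta)=g(|y_{(1)}|)\ge0$. But $x_{(3)}\in R_{\le k}$, again by (2.3), so $\nu=0$.

The only surviving term is therefore $xy$. ∎

## 4. Integral lifts

For a white node $i$ and $e\in\mathbb Z/2$, define
$$\mathsf p_{n,e}(x;s)=\frac{x^\delta}{[n]_i!}\prod_{0<m<n,\ m\equiv e}\big(x^2-s[m]_i^2\big),$$
where $\delta\in\{0,1,2\}$ makes the degree equal to $n$.

**Lemma 4.1.** *For every white $i$ and all $n,\zeta$, there is an ı-homogeneous $\zeta$-integral element equal to $F_i^{(n)}$ plus terms whose weights satisfy $d>-n$.*

*Proof.* Suppose first that $\theta\alpha_i\ne-\alpha_i$. Then $\phi(F_i^m)=0$ for $m>0$, and $\Xi(F_i^m)=\Theta(F_i^m)$ by (3.4). So (3.1) reads
$$\mathcal W(F_i^{(n)})=\sum_{a+b=n}q_i^{ab}F_i^{(a)}\Theta(F_i^{(b)}).$$
This element is integral for every $\zeta$.

Suppose now that $\theta\alpha_i=-\alpha_i$. Then $B_i=F_i+\varsigma_iE_iK_i^{-1}$. Take the ıdivided power $\mathsf p_{n,e}(B_i;q_i\varsigma_i)$ with $e\equiv\langle h_i,\zeta\rangle$. For $\varsigma_i=q_i^{-1}$ it is $\zeta$-integral, and it gives the rank one ıcanonical basis [BeW]. For general $\varsigma_i$, its component of weight $(2m-n)\alpha_i$ is multiplied by $(q_i\varsigma_i)^m$. So it remains $\zeta$-integral. ∎

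Let $\Lambda_\zeta=\{z\in R:\mathcal W(z)\text{ is }\zeta\text{-integral}\}$.

**Proposition 4.2.** *Let $\lambda\in\zeta$.*

1. *The map $p_\lambda:u1_\zeta\mapsto p(u)1_\lambda$ is an isomorphism from ${}_{\mathcal A}\dot U^\imath1_\zeta$ onto $R_{\mathcal A}\otimes{}_{\mathcal A}\dot L1_\lambda$.*
2. *$\Lambda_\zeta=D_\lambda^{-1}(R_{\mathcal A})$. In particular, $D_\lambda^{-1}F^{\mathbf a}$ is a $\zeta$-lift. Any family of $\zeta$-lifts, one for each $\mathbf a$, is an $\mathcal A$-basis of $\Lambda_\zeta$.*
3. *${}_{\mathcal A}\dot U^\imath=\bigoplus_{b\in\dot{\mathbf B}_\bullet}\mathcal W(\Lambda_{\zeta(b)})\,b$, where $b=1_{\zeta(b)}b$.*

*Proof.* Every element of $U^\imath1_\zeta$ has a unique expression $\sum_b\mathcal W(z_b)b$ with $z_b\in R$. Its image under $p_\lambda$ is $\sum_b(D_{\lambda+\operatorname{wt}b}\,z_b)\,b1_\lambda$. Thus $p_\lambda:U^\imath1_\zeta\to P1_\lambda$ is bijective.

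By the integral triangular decomposition, $p_\lambda$ sends integral elements into
$$P1_\lambda\cap{}_{\mathcal A}\dot U=R_{\mathcal A}\otimes{}_{\mathcal A}\dot L1_\lambda.$$
This module is spanned by monomials in divided powers. In such a monomial, replace each white divided power by the element of Lemma 4.1. We obtain an integral element whose image is the given monomial plus integral terms of lower degree. Induction on degree proves (1).

Parts (2) and (3) follow from (1). For the basis statement, note that $D_\lambda$ sends a family of lifts to a unitriangular family in $R_{\mathcal A}$. ∎

Proposition 3.3 has the following consequence.

**(M)** Let $y\in R_{>k}$ be a $\zeta$-lift of $\mathbf c$, and let $x\in R_{\le k}$ be a $(\zeta-|\mathbf c|)$-lift of $\mathbf a$. Then $xy$ is a $\zeta$-lift of $\mathbf a+\mathbf c$. It is small if $x$ and $y$ are small.

**Proposition 4.3.** *If $\mathbf a$ is supported in layer $k$, then it has a $\zeta$-lift lying in $R_k$.*

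*Proof.* *Step 1: final segments.* If $\mathbf a$ is supported in the layers $\ge k$, then the lift $D_\lambda^{-1}F^{\mathbf a}$ lies in $R_{\ge k}$ by Lemma 3.2(4).

*Step 2: initial segments.* Let $\mathbf a$ be supported in the layers $\le k$. Choose $\mu\in\zeta-|\mathbf a|$. Let $\Lambda'$ and $R'_{\mathcal A}$ be the ı-homogeneous components of $\Lambda_\zeta$ and $R_{\mathcal A}$ in the class of $F^{\mathbf a}$.

For $z\in\Lambda'$, the element $1_\mu\mathcal W(z)$ is a sum of weight components of elements $\mathcal W(z)1_\lambda$ with $\lambda\in\zeta$. So it is integral, and hence so is
$$1_\mu\,p^+\mathcal W(z)=1_\mu\Theta(D'_\mu z).$$
The scalars $\varsigma(\nu)$ are units, and $\vartheta$ is an automorphism of ${}_{\mathcal A}\dot U$. Therefore $D'_\mu z\in R'_{\mathcal A}$.

Thus $D'_\mu$ maps $\Lambda'$ into $R'_{\mathcal A}$. It is onto, because it sends a basis of lifts to a unitriangular family. So $(D'_\mu)^{-1}F^{\mathbf a}$ is a $\zeta$-lift, and it lies in $R_{\le k}$ by Lemma 3.2(4).

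*Step 3: one layer.* Using Step 1, choose $\zeta$-lifts $y_{\mathbf c}\in R_{>k}$ for all $\mathbf c$ supported in the layers $>k$. Note that $y_0=1$. By Step 2, (M) and Proposition 4.2(2),
$$\Lambda_\zeta=\bigoplus_{\mathbf c}\big(\Lambda_{\zeta-|\mathbf c|}\cap R_{\le k}\big)\,y_{\mathbf c}.\tag{4.1}$$

Now let $\mathbf a$ be supported in layer $k$, and take a $\zeta$-lift $z\in R_{\ge k}$ of $\mathbf a$. Since $R_{\ge k}=\bigoplus_{\mathbf c}R_ky_{\mathbf c}$, we can write $z=\sum z_{\mathbf c}y_{\mathbf c}$ with $z_{\mathbf c}\in R_k$. By (4.1), $z_0\in\Lambda_\zeta$.

The basis $\{F^{\mathbf a'}y_{\mathbf c}\}$ of $R_{\ge k}$ is ı-homogeneous and unitriangular to the PBW basis. Hence $z_0$ is ı-homogeneous and equals $F^{\mathbf a}$ plus $\prec$-smaller terms. It is the required lift. ∎

## 5. Proof of Theorem A

Fix $k$, and write $w=w_k$, $i=i_k$, $J=J_k$. Let $U_J\supset U^0$ be the Levi subalgebra of $J$.

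Let $f(\gamma)$ be minus the sum of the coefficients of $w^{-1}\gamma$ at the nodes outside $J$. Then $f\theta=-f$. Since $w\alpha_j>0$ for all $j\in J$, the functional $f$ is

- positive on the layers $<k$,
- zero on layer $k$ and on the black roots,
- negative on the layers $>k$.

Let $\mathcal C\subset U^\imath$ be the subalgebra of elements all of whose weights satisfy $f\ge0$. For $u\in\mathcal C$, let $\operatorname{in}(u)$ be the sum of its components with $f=0$. The map $\operatorname{in}:\mathcal C\to U$ is an algebra homomorphism.

**Lemma 5.1.** *For $u\in\mathcal C$ we have $\psi(u)=\psi(\operatorname{in}u)$. In particular, $\operatorname{in}$ is injective.*

*Proof.* By Lemma 3.2(2), $\Theta\psi(u)=p^+\pi(u)$. So all weights of $\psi(u)$ and of $\Theta\psi(u)$ satisfy $f\ge0$. The map $\Theta$ is injective and reverses the sign of $f$. Hence $f$ vanishes on all weights of $\psi(u)$. Since $\psi$ preserves weights and is injective on $U^\imath$, both claims follow. ∎

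**Lemma 5.2.** *Let $j\in\{i,\tau i\}$ and $x=S_wF_j$. Then $\mathcal W(x)\in\mathcal C$ and*
$$\operatorname{in}\mathcal W(x)=S_w\big(F_j+\varsigma_j^{(k)}\vartheta(F_j)K_j^{-1}\big).$$

*Proof.* The last formula of (2.3), applied to $J$, shows that $x\in R_k$. The weight of a term of (3.1) has $f$-value $f(|x_{(3)}|)-f(|x_{(1)}|)$. By (2.3), $x_{(1)}\in R_{\ge k}U_\bullet^-$ and $x_{(3)}\in R_{\le k}$. So this value is nonnegative.

Suppose that it is zero. Then $w^{-1}|x_{(1)}|$ and $w^{-1}|x_{(3)}|$ lie in $\mathbb NJ$. Hence
$$w^{-1}|x_{(2)}|\in\check Q\cap\mathbb ZJ=\mathbb Z(\alpha_i-\theta\alpha_i).$$
The multiple is nonnegative, because $|x_{(2)}|\in Q^+$. We now have three elements of $\mathbb NJ$ with sum $\alpha_j$, so exactly one is nonzero. It is not the middle one, since $d(\alpha_j)$ is odd. Therefore $\operatorname{in}\mathcal W(x)=x+\Xi(x)$.

The weight of $\Theta(x)$ has $f=0$. So Lemma 3.2(2) gives $\Theta(x)=p^+\pi\operatorname{in}\mathcal W(x)=\Xi(x)$.

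Finally, $w$ commutes with $\tau$ and $w_\bullet$, and the lengths of $w$ and $w_\bullet$ add. Since $T'_{w,-1}=(T''_{w^{-1},1})^{-1}$, this gives $\vartheta S_w=T'_{w,-1}\vartheta$. The element $\vartheta(F_j)$ has weight $-\theta\alpha_j$. By (2.2) and (2.4), $\Theta(x)=\varsigma_j^{(k)}S_w(\vartheta(F_j)K_j^{-1})$. ∎

**Proof of (1).** We have $S_wL^\imath=L^\imath\subset\mathcal C$. By Lemma 5.2, the image of $\operatorname{in}$ contains $S_w(U_k^\imath)$. Define the algebra embedding
$$\mathbf S_k=\operatorname{in}^{-1}\circ\,S_w:U_k^\imath\to U^\imath .$$
On $U_J$, the operator $S_w$ respects the triangular decomposition and the conditions defining $p$ and $\pi$. With Lemma 5.1 this gives
$$\psi\,\mathbf S_k=\psi S_w=S_w\psi\quad\text{on }U_k^\imath.\tag{5.1}$$
In particular, $\psi$ is injective on $U_k^\imath$.

We check admissibility. Suppose $\tau i\ne i$ and $(\alpha_i,\theta\alpha_i)=0$. Then $\theta\alpha_i=-\alpha_{\tau i}$ by [Ko, Lemma 5.3]. The commutator of the two white generators of $U_k^\imath$ then lies in
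$$H+\frac{\varsigma^{(k)}_{\tau i}-\varsigma^{(k)}_i}{q_i-q_i^{-1}}K_i^{-1}K_{\tau i}^{-1}.$$
Since $\psi(K_i^{-1}K_{\tau i}^{-1})=0$, injectivity forces $\varsigma_i^{(k)}=\varsigma_{\tau i}^{(k)}$. Thus §§2–4 apply to $U_k^\imath$, and (5.1) says that $\mathbf S_k\mathcal W_k=\mathcal WS_w$.

If $\mathbf S_k(u)$ is $\zeta$-integral, then $u=S_w^{-1}\operatorname{in}\mathbf S_k(u)$ is $w^{-1}\zeta$-integral. Indeed, taking weight components and applying $S_w^{-1}$ both preserve ${}_{\mathcal A}\dot U$.

For the converse, note that $S_w$ matches the PBW monomials of $J$ without black roots with those of layer $k$. It respects ı-homogeneity. It also respects the order $\prec$, because $d(w\gamma)=d(w\alpha_i)d(\gamma)$ for $\gamma\in\mathbb ZJ$.

So $S_w^{-1}$ sends the lifts of Proposition 4.3 to $w^{-1}\zeta$-lifts for $U_k^\imath$. By Proposition 4.2(2), these form a basis of the lattice $\Lambda_{w^{-1}\zeta}$ of $U_k^\imath$. Hence $S_w$ maps that lattice into $\Lambda_\zeta$. The converse now follows from Proposition 4.2(3), since $\mathbf S_k=S_w$ on $L^\imath$.

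**Proof of (2).** Lifts exist by Proposition 4.2(2). By (1), $G_{\mathbf a_k,\zeta_k}=\mathcal W(z_k)$, where $z_k\in R_k$ is a $\zeta_k$-lift of $\mathbf a_k$. Proposition 3.3 gives
$$\mathsf P_{\mathbf a,b}=\mathcal W(z_1\cdots z_\ell)\,b.\tag{5.2}$$
By (M), $z_1\cdots z_\ell$ is a $\zeta_\ell$-lift of $\mathbf a$. It is small if the chosen rank one lifts are small. Now apply Proposition 4.2(2) and (3).

**Proof of (3).** The rank one lifts $D_\lambda^{-1}F^{\mathbf a}$ have the required form. Each ordered product is integral by (1). By (L), its image under $p_\lambda$ is $F^{\mathbf a}b1_\lambda$ plus terms of lower degree. Apply Proposition 4.2(1). ∎

**Remark 5.3** (not used below). Let $\varsigma$ be balanced, and work over the algebraic closure of $\mathbb Q(q)$. The symmetries of [WZ23] have the form
$$\mathbf T'_{j,-1}=\operatorname{Ad}(\Upsilon_j)\circ t_j\circ T'_{\mathbf r_j,-1}.$$
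Here $t_j$ rescales weight spaces by a character, and the weights of $\Upsilon_j-1$ are positive multiples of $\alpha_j-\theta\alpha_j$.

Composing along $w$ gives $\mathbf T'_{w,-1}(u)=\Upsilon\,S_w(tu)\,\Upsilon^{-1}$, where $t$ is a rescaling and $f>0$ on all weights of $\Upsilon-1$. For $u$ in the rank one subalgebra of $J$, this element lies in $\mathcal C$ and has initial form $S_w(tu)$. By Lemma 5.1 it equals $\mathcal W(S_wt\psi u)=\mathbf S_k\mathcal W_k(t\psi u)$. Comparing initial forms gives $\mathbf T'_{w,-1}(u)=\mathbf S_k(tu)$.

## 6. Proof of Theorem B

Let $\mathcal A=\mathbb Z[q^{\pm1}]$.

### Step 1. Small lifts exist

This step applies to every admissible parameter, and so to each $U^\imath_k$.

Let $z$ be a $\zeta$-lift, let $\lambda\in\zeta$, and put $\lambda_n=\lambda+n(1-\theta)(2\rho)\in\zeta$. For $0\ne\gamma\in\check Q\cap Q^+$ we have
$$(\lambda_n,\gamma)=(\lambda,\gamma)+2n(2\rho,\gamma)\longrightarrow\infty.$$
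So $D_{\lambda_n}z\to z$ coefficientwise in $\mathbb Q((q^{-1}))$. Each $D_{\lambda_n}z$ lies in $R_{\mathcal A}$. Hence the coefficients of $z$ lie in $\mathbb Z((q^{-1}))$.

Now run through the exponents $\mathbf a'\prec\mathbf a$ in decreasing order. At each step, subtract a $\mathbb Z[q]$-multiple of a $\zeta$-lift of $\mathbf a'$ to remove the polynomial part of the coefficient of $F^{\mathbf a'}$. After finitely many steps we have a small lift.

### Step 2. A comparison criterion

Let $\mathbf A\subset\mathbb Q(q)$ be the ring of functions regular at $\infty$. Let $\mathcal L$ be the $\mathbf A$-span of $\mathbf B$, and put $\mathbf B_\bullet=\mathbf B\cap U_\bullet^-$. By (F3), there is a bijection $(\mathbf a,b_2)\mapsto[\mathbf a,b_2]$ from pairs with $b_2\in\mathbf B_\bullet$ onto $\mathbf B$, such that
$$F^{\mathbf a}b_2\equiv[\mathbf a,b_2]\pmod{q^{-1}\mathcal L}.\tag{6.1}$$

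Fix $\zeta$. A *test sequence* is a sequence of pairs of dominant weights $(\lambda_n,\mu_n)$ such that

- $w_\bullet\lambda_n+\mu_n\in\zeta$;
- $(\mu_n,\alpha_i)\to\infty$ for all $i\in I$;
- $(\lambda_n,\alpha_j)\to\infty$ for all $j\in I_\bullet$.

Let $V(\lambda)$ be the simple module with highest weight vector $\eta_\lambda$. Let $\xi_n\in V(\lambda_n)$ be the canonical basis vector of weight $w_\bullet\lambda_n$, and put $v_n=\xi_n\otimes\eta_{\mu_n}$. A *pure tensor* will mean a tensor product of two canonical basis vectors. Let $\mathcal L_n\subset V(\lambda_n)\otimes V(\mu_n)$ be the $\mathbf A$-span of the pure tensors.

Call an $\mathcal A$-basis of ${}_{\mathcal A}\dot U^\imath1_\zeta$ *good* along the sequence if the following holds. For each finite subset and all large $n$, the vectors $uv_n$, with $u$ in the subset, are congruent modulo $q^{-1}\mathcal L_n$ to distinct pure tensors.

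*Two bases that are good along the same sequence span the same $\mathbb Z[q^{-1}]$-lattice and agree modulo $q^{-1}$.*

To see this, expand an element of one basis in the other, and apply the identity to $v_n$ for large $n$. The coefficients must lie in $\mathbf A\cap\mathcal A=\mathbb Z[q^{-1}]$. Exactly one has constant term $1$, and the others have constant term $0$. The same holds with the two bases exchanged.

### Step 3. The PBW basis is good along every test sequence

By (5.2), $\mathsf P_{\mathbf a,b}=\mathcal W(z)b$ with $z\in R$ and $z\equiv F^{\mathbf a}$ modulo $q^{-1}\mathcal L$. Write $b=b_1\diamond b_2$ with $b_1,b_2\in\mathbf B_\bullet$. By [Lu, 24.3.3, 25.2.1], for large $n$,
$$bv_n\in\omega(b_1)\xi_n\otimes b_2\eta_{\mu_n}+\sum q^{-1}\mathbb Z[q^{-1}]\;\omega(b_1')\xi_n\otimes b_2'\eta_{\mu_n}.\tag{6.2}$$
Here $b'_1,b'_2$ range over a finite subset of $\mathbf B_\bullet$ independent of $n$. By [Lu, 21.1.2], each nonzero $\omega(b_1')\xi_n$ is a canonical basis vector $b'\eta_{\lambda_n}$, with $b'\in\mathbf B_\bullet$ depending on $n$.

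The weight $\chi_n$ of $bv_n$ differs from $\lambda_n+\mu_n$ by an element of $\mathbb ZI_\bullet$. So $\ker p$ kills $bv_n$, and
$$\mathsf P_{\mathbf a,b}\,v_n=(D_{\chi_n}z)\,bv_n.$$
For $0\ne\gamma\in\check Q\cap Q^+$ we have $(\chi_n,\gamma)=(\lambda_n+\mu_n,\gamma)\to\infty$. Hence, for large $n$,
$$D_{\chi_n}z\in F^{\mathbf a}+\sum_{\mathbf a'\preceq\mathbf a}q^{-1}\mathbf A\,F^{\mathbf a'}.\tag{6.3}$$

Let $x$ be one of the finitely many monomials in (6.3). By (F1),
$$x\,(b'\eta_{\lambda_n}\otimes b_2'\eta_{\mu_n})=\sum q^{-(\mu_n-|b_2'|,\,|x_{(2)}|)}\;x_{(2)}b'\eta_{\lambda_n}\otimes x_{(1)}b_2'\eta_{\mu_n}.$$
We have $x_{(2)}\in R$ by (2.3). So (6.1) shows that $x_{(2)}b'\in q^M\mathcal L$, with $M$ independent of $b'$. The elements $x_{(1)}b_2'$ range over a fixed finite set. Therefore the terms with $|x_{(2)}|\ne0$ lie in $q^{-1}\mathcal L_n$ for large $n$.

Combining this with (6.1), (6.2) and (6.3), we obtain
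$$\mathsf P_{\mathbf a,b}\,v_n\equiv\omega(b_1)\xi_n\otimes[\mathbf a,b_2]\eta_{\mu_n}\pmod{q^{-1}\mathcal L_n}.$$
For finitely many triples $(\mathbf a,b_1,b_2)$ and large $n$, the right sides are distinct nonzero pure tensors. So the PBW basis is good.

It also follows that $u\mapsto uv_n$ is injective on any given finite-dimensional subspace of $U^\imath1_\zeta$ once $n$ is large.

### Step 4. The ıcanonical basis is good

Let $\varsigma$ be a Bao–Wang parameter. Take a test sequence $(\lambda+2n\rho,\mu+2n\rho)$. We use the following results of [BW] (Theorems E and G of its introduction; see also §2 and Theorem 6.17 there).

- $Uv_n$ is a based submodule of $V(\lambda_n)\otimes V(\mu_n)$.
- The ıcanonical basis of $Uv_n$ is unitriangular to its canonical basis, with off-diagonal entries in $q^{-1}\mathbb Z[q^{-1}]$.
- The ıcanonical basis of $U^\imath1_\zeta$ is a bar-invariant $\mathcal A$-basis of the integral form. For large $n$, each of its elements sends $v_n$ to an ıcanonical basis vector of $Uv_n$ or to zero.

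By the injectivity noted in Step 3, finitely many distinct ıcanonical basis elements have distinct nonzero images for large $n$. The canonical basis of a tensor product is congruent to the basis of pure tensors modulo $q^{-1}$. So the ıcanonical basis is good.

By Step 2, we can label it so that
$$C_{\mathbf a,b}\in\mathsf P_{\mathbf a,b}+\sum_{\mathbf a',b'}q^{-1}\mathbb Z[q^{-1}]\,\mathsf P_{\mathbf a',b'}.\tag{6.4}$$

### Step 5. Triangularity

By (F3), $\overline{F^{\mathbf a}}\in F^{\mathbf a}+\sum_{\mathbf a'\prec\mathbf a}F^{\mathbf a'}U_\bullet^-$. By (L), $\mathcal W$ intertwines the two bar involutions up to terms of lower degree.

By (5.2), the space $\sum_{\mathbf a'\prec\mathbf a}\mathcal W(F^{\mathbf a'})\dot L^\imath$ is the span of the $\mathsf P_{\mathbf a',b'}$ with $\mathbf a'\prec\mathbf a$. This space is therefore bar-stable, and $\mathsf P_{\mathbf a,b}$ is bar-invariant modulo it.

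Consequently, in any bar-invariant element, the coefficients belonging to the largest exponent that occurs are bar-invariant. No nonzero element of $q^{-1}\mathbb Z[q^{-1}]$ is bar-invariant. Applied to (6.4), this shows that only exponents $\mathbf a'\prec\mathbf a$ occur in the sum. Applied to the difference of two bar-invariant elements of the form (6.4), it proves uniqueness. ∎

## 7. Closed formulas and proof of Theorem C

### Quasi-split type

Let $I_\bullet=\emptyset$, and let $\varsigma$ be a Bao–Wang parameter. Formula (2.4) becomes
$$\varsigma_j^{(k)}=t_k\varsigma'_j,\qquad\varsigma'_j=\varsigma(w_k\alpha_j),\qquad t_k=c(\alpha_{i_k}-w_k\alpha_{i_k}).$$
If $\mathrm{ht}$ is the height of the positive coroot $w_kh_{i_k}$, then $t_k=\pm q_{i_k}^{\,1-\mathrm{ht}}$. Thus $t_k$ is a unit of $\mathcal A$ that is regular at $q=\infty$.

The function $\nu\mapsto\varsigma(\nu)\varsigma(\tau\nu)q^{(\nu,\tau\nu)}$ is a character of $Q$ that is trivial on the simple roots. Hence $\varsigma'$ is a Bao–Wang parameter for $J_k$.

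Let $\mathcal W'$ be the inverse Letzter map for $\varsigma'$. By Theorem B in rank one, each ıcanonical basis element for $\varsigma'$ has the form $\mathcal W'(z)1_\zeta$, where $z$ is a small lift. The ı-homogeneity of $z$ follows from the uniqueness statement. Write $z=\sum_{m\ge0}z_m$, with $z_m$ of degree $n-2m$.

Adjoin $t_k^{1/2}$, and let $\sigma_k$ be the automorphism multiplying the weight $\gamma$ by $t_k^{d(\gamma)/2}$. It commutes with $\psi$. It sends the white generators for $\varsigma'$ to $t_k^{-1/2}$ times those of $U_k^\imath$. Therefore
$$\mathcal W_k\Big(\sum_m t_k^mz_m\Big)=t_k^{n/2}\sigma_k\mathcal W'(z).$$
The right side is obtained from $\mathcal W'(z)$ by multiplying weight components by integer powers of $t_k$. So $\sum_m t_k^mz_m$ is a small lift for $U_k^\imath$. We have proved:

**Corollary 7.1.** *In quasi-split type, these rescaled rank one ıcanonical basis elements may be used as the factors in Theorem B.*

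For example, take a split diagram with $\varsigma_i=q_i^{-1}$. Put $\beta_k=w_k\alpha_{i_k}$ and $B_{\beta_k}=\mathcal W(F_{\beta_k})$. The $k$-th factor is then the ıdivided power
$$\mathsf p_{a_k,e}(B_{\beta_k};t_k),\qquad e\equiv\langle\beta_k^\vee,\zeta_k\rangle\pmod2 .$$

### Proof of Theorem C

Take two copies $I',I''$ of the Dynkin diagram, exchanged by $\tau$, with all $\varsigma_j=1$. The embedding $\iota=(\omega\otimes1)\Delta:U\to U\otimes U$ sends $E_i$ to $B_{i'}$ and $F_i$ to $B_{i''}$. It identifies $U$ with $U^\imath$ and $X$ with $X_\imath$, and it respects the bar involutions.

By (F1), for $x\in U^-$,
$$\mathcal W(x\otimes1)=\iota(\omega x),\qquad\mathcal W(1\otimes x)=\iota(x).\tag{7.1}$$
The proof of Proposition 4.2 shows that ${}_{\mathcal A}\dot U^\imath$ is generated by the elements of Lemma 4.1. By (7.1), these are the images of the usual divided powers. So $\iota$ identifies ${}_{\mathcal A}\dot U$ with ${}_{\mathcal A}\dot U^\imath$.

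Take a test sequence with $\lambda_n=0$ and $\mu_n=(\mu_n',\mu_n'')$. The test module is ${}^\omega V(\mu'_n)\otimes V(\mu''_n)$. By [Lu, 24.3.3, 25.2.1], Lusztig's canonical basis of $\dot U$ is good along this sequence. Steps 2, 3 and 5 therefore prove Theorem B with Lusztig's basis as $\{C_{\mathbf a,b}\}$.

In this case $\varsigma'=1$. By [Lu, 25.3], the rank one canonical basis consists of
$$E^{(a)}F^{(b)}1_m\quad(m\le b-a),\qquad F^{(b)}E^{(a)}1_m\quad(m>b-a).$$
The rescaling in Corollary 7.1 turns each of these into the same word in the generators of $U_k^\imath$. By (7.1), $\mathbf S_k$ sends those generators to $E_{\beta_k}$ and $F_{\beta_k}$. The relevant rank one weight is
$$\langle h_{i_k},w_k^{-1}\zeta_k\rangle=\langle\beta_k^\vee,\zeta_k\rangle=m_k.$$
The resulting factors are exactly the $G_k$ of Theorem C. ∎

Theorem C applies in particular to the Levi subalgebra $L$. So in Theorem B the last factor $b$ may itself be replaced by an explicit PBW monomial. The resulting basis is still unitriangular to the ıcanonical basis, with off-diagonal entries in $q^{-1}\mathbb Z[q^{-1}]$.
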